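# On the Minisuperspace Sector of an Interacting Quantum Field and the Role of the Fiducial Cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mele and Münch argued that the quantised minisuperspace of a free scalar field reappears as an approximate subsector of the quantum field theory when the fiducial cell $V_o$ is large. They left open the interacting case and the time over which the approximation holds. We address both questions without a perturbative expansion, for the complex $|\phi|^4$ theory in $3+1$ dimensions with a lattice cutoff and a periodic cell. At fixed weak coupling, we prove that the lowest states of the non-negative charge sectors span an invariant subspace on which the "first reduced, then quantised" dynamics becomes exact as $V_o\to\infty$. This holds beyond times of order $V_o$, when the $V_o$-dependent quantum corrections are already of order one. Only the mass and the coupling of the reduced model have to be renormalised, and its coupling stays close to the bare one. For the real field we obtain a weaker result on three levels, uniformly in the volume. Finally, we show that the field averaged over a small fraction of space departs from the reduced evolution before the interaction becomes visible.

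## 1 Introduction

Much of quantum cosmology rests on models in which homogeneity is imposed before quantisation. Their Hamiltonian and symplectic form contain the volume $V_o$ of a *fiducial cell*. Classical solutions do not depend on it, but quantum corrections do. It has therefore been read both as a regulator to be removed [2, 3] and as a physical infrared scale [4, 5]. To test these readings one needs a field theory which can be quantised first, so that the reduced model can be looked for inside it. Does such a sector survive interactions? For how long does it follow the reduced dynamics, and with which couplings?

These questions go back to [6, 7], and symmetric sectors of a free field were studied in [8]. The work closest to ours is that of Mele and Münch [1]. They derived the bracket $\{\phi,\pi\}_D=1/V_o$ from second-class constraints. For a free field of mass $m$ and a cell of edge $L$, they then argued that the states generated by the averaged fields reproduce the reduced quantum theory if $mL\gg1$. For a quartic interaction they observed that the reduced spectrum depends on $\lambda/(m^3V_o)$, and asked whether this signals a running of the couplings with $V_o$. For interacting fields, Bojowald and Brahma [4] had related the reduced and the full theory through their one-loop effective potentials.

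A second line of work concerns energy levels in a box. The lowest $n$-boson level is expected to be shifted by $\binom n2$ times the two-boson shift, to leading order in $1/V_o$. This law is due to Huang and Yang [9]. Its two-particle field-theoretic version was derived by Lüscher [10] to all orders of perturbation theory. Further terms are known from effective theories and have been compared with simulations [11–13], and there is a rigorous theory of the non-relativistic gas [14]. The formula is thus not ours. We do not know of a published non-perturbative proof of it for the model considered here. The difficulty is that the effect is of order $1/V_o$, while the interaction energy of the vacuum is of order $V_o$ and particle number is not conserved.

The aim of this paper is to give such a proof and to use it to embed the interacting minisuperspace dynamics in the full theory. Our strategy has four steps:

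1. first, we control the exact two-point function up to the mass threshold, by integrating a differential inequality in the bare mass;
2. we then bound the partition function at fixed charge, which isolates one homogeneous state in each charge sector;
3. we show that the energies of these states are additive over pairs of particles, up to $o(1/V_o)$;
4. finally, we fix the two reduced couplings from two levels and compare all other levels, the states and the averaged field.

The tools are the random walk representation of Symanzik and of Brydges, Fröhlich and Spencer [15, 16], the associated correlation inequalities [17–20], and Le Jan's loop ensembles [21].

The paper is organised as follows. Sec. 2 introduces the two theories, states the result, and proves the part which holds at any coupling. Secs. 3 and 4 contain the first two steps. Sec. 5 completes the proof and discusses the real field. Subcells are treated in Sec. 6, and Sec. 7 collects conclusions and limitations. Two appendices contain the longer estimates.

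## 2 Warm-up: Interacting Scalar Field in a Fiducial Cell

### 2.1 Full Theory and Averaged Field

The fiducial cell is a periodic cube of volume $V_o=L^3$, divided into elementary cells of edge $a$, with $L/a$ even. Each elementary cell carries a field $\phi\in\mathbb R^N$, $N=1,2$, and its momentum. We keep the gradient terms between neighbouring cells and write $\int_{V_o}$ for $a^3\sum_{\vec x}$. The Hamiltonian is

$$H=\int_{V_o}\Big(\tfrac12|\pi|^2+\tfrac12|\nabla\phi|^2+\tfrac r2|\phi|^2+\tfrac{\lambda}{4!}|\phi|^4\Big)-E_{\rm vac},\qquad \lambda>0,\quad r\in\mathbb R. \tag{2.1}$$

It has discrete spectrum and a unique positive ground state $\Omega$, with $H\Omega=0$. The two-point function $G(\tau,\vec x)=\langle\Omega,\phi^1(\vec x)e^{-|\tau|H}\phi^1(0)\Omega\rangle$ is positive. Its spatial Fourier transform is

$$G_k(\tau)=\int d\rho_k(E)\,\frac{e^{-E|\tau|}}{2E}, \tag{2.2}$$

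where $\rho_k$ is a probability measure by the canonical commutation relations. The *physical mass* $M$ is the lowest point in the support of $\rho_0$, and $Z=\rho_0(\{M\})$. Since $0\le G_k\le G_0$, all $\rho_k$ are supported in $[M,\infty)$. Moreover,

$$G(\tau,\vec x)\le G(\tau,\vec 0)\le\frac{e^{-M|\tau|}}{2Ma^3},\qquad -r\le\frac{\lambda}{3Ma^3}. \tag{2.3}$$

The second bound follows from $r+\frac{N+2}{6}\lambda G(0,\vec0)\ge0$, which is the positivity of $\langle[\Pi,[H,\Pi]]\rangle$ for $\Pi=\int_{V_o}\pi^1$.

For $N=2$, the field $\Phi=(\phi^1+i\phi^2)/\sqrt2$ raises the conserved charge by one. Let $E_n$ be the lowest eigenvalue of charge $n$, and $\Omega_n$ a corresponding unit eigenvector. The averaged field is $\Phi(V_o)=V_o^{-1}\int_{V_o}\Phi$, and we set $q=V_o^{1/2}\Phi(V_o)$. The vectors $q^n\Omega$ are the analogues of the states $|V,n\rangle$ of [1].

### 2.2 Symmetry-Reduced Theory and Statement of the Result

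Imposing homogeneity across the elementary cells as in [1] and then quantising gives

$$h=\frac{V_o}{2}\big(|\pi|^2+m^2|\phi|^2\big)+\frac{V_o\lambda_R}{4!}|\phi|^4-e_{\rm vac},\qquad[\phi^i,\pi^j]=\frac{i\delta^{ij}}{V_o}. \tag{2.4}$$

We allow the couplings $(m,\lambda_R)$ to differ from the bare ones. Let $|n\rangle$ be the lowest state of charge $n\ge0$ and $e_n$ its energy, with $e_0=0$. Perturbation theory in $\bar\lambda=\lambda_R/(m^3V_o)$ is asymptotic for this oscillator [22]. In the unperturbed states $\langle V_o^2|\phi|^4\rangle=(n+1)(n+2)/m^2$. Hence $e_1=m(1+O(\bar\lambda))$ and

$$e_n=ne_1+\binom n2\frac{m\bar\lambda}{12}+O_n(m\bar\lambda^2),\qquad \sqrt{2m}\,q|n\rangle=\sqrt{n+1}\,|n+1\rangle+O_n(\bar\lambda). \tag{2.5}$$

The comparison with the full theory involves the quantities

$$\Lambda=\log\Big(e+\frac1{aM}\Big),\quad \varepsilon=\lambda\Lambda^2,\quad \eta=\varepsilon\log\frac1\varepsilon,\quad v=M^3V_o,\quad \kappa=\frac{\lambda}{12M^2V_o}. \tag{2.6}$$

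Constants $C,c>0$ are numerical unless they carry subscripts. A subscript $\Lambda$ means dependence on an upper bound for $\Lambda$.

**Theorem.** *Let $N=2$.*

*(i) For all values of the parameters and all $n\ge0$,*
$$nM\le E_n\le nM+\tbinom n2Z^2\kappa .$$

*There is a numerical $\varepsilon_0>0$ such that, if $aM\le1$ and $\varepsilon\le\varepsilon_0$, the following also hold for every $n$ and all $v\ge v_0(n,\Lambda)$.*

*(ii) The level $E_n$ is simple in its charge sector, and the next level in that sector lies at least $c_nMv^{-4/5}$ above it.*

*(iii) The levels satisfy*
$$|E_2-2M-\kappa|\le C\eta\kappa,\qquad \Big|E_n-nM-\tbinom n2(E_2-2M)\Big|\le C_{n,\Lambda}\,\kappa\,v^{-1/6}.$$

*(iv) With a suitable choice of phases,*
$$\Big\|\Omega_n-\frac{q^n\Omega}{\|q^n\Omega\|}\Big\|+\big\|\sqrt{2M}\,q\,\Omega_n-\sqrt{n+1}\,\Omega_{n+1}\big\|\le C_n\sqrt\eta .$$

*(v) There are $m=M(1+O(\lambda/v))$ and $\lambda_R=\lambda(1+O(\eta))$, independent of $n$, such that the isometry $J|j\rangle=\Omega_j$ obeys*
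$$\big\|e^{-itH}J\psi-Je^{-ith}\psi\big\|\le C_{n,\Lambda}\,v^{-1/6}\,\kappa|t| \tag{2.7}$$
*for all real $t$ and all unit vectors $\psi\in{\rm span}\{|0\rangle,\dots,|n\rangle\}$.*

By (2.5), the interaction changes the reduced evolution by order one at $t\sim1/\kappa$. At such times the error (2.7) vanishes as $V_o\to\infty$ *at fixed coupling*.

### 2.3 Random Walks and a Bound at Arbitrary Coupling

Write $x=(\tau,\vec x)$ for points of the Euclidean cylinder $\mathbb R\times V_o$, and $*$ for convolution. Let $\langle\cdot\rangle_w$ and $G_w$ refer to the Euclidean measure with $r$ replaced by $r+w(x)$. We call $w\ge0$ an *environment*.

Let $\nu_{xy}$ be the measure on paths from $x$ to $y$ with generator $\partial_\tau^2+\Delta$, integrated over their duration $T$. A path has local time $\ell(\cdot)$, with $\int\ell=T$. Setting $g=\lambda/3$, its weight is

$$z_w(\ell)=e^{-\int[(r+w)\ell+\frac g2\ell^2]}\,\big\langle e^{-\frac g2\int\ell|\phi|^2}\big\rangle_w,\qquad z=z_0 .$$

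We use the following known results.

- A correlation function $\langle\phi^{i_1}(x_1)\cdots\phi^{i_{2n}}(x_{2n})\rangle_w$ is the sum, over pairings of points with equal components, of $\int\prod\nu\;z_w(\ell_1+\dots+\ell_n)$, with one walk for each pair [16, 17].
- For $N\le2$, the Griffiths–Ginibre inequality [18] says that $G_w$ decreases with $w$.
- The infrared bound [19] reads $\hat G(p_0,k)\le(p_0^2+\hat k^2)^{-1}$, where $\hat k^2$ is the symbol of $-\Delta$.

These are proved on finite space-time lattices and carry over to continuous time by the Trotter formula. No weight escapes to long walks as the time interval grows, because the bounds below give $\int\nu\,zT\le G*G$ uniformly.

The definition of $z_w$ and the Markov property give

$$z_w(\ell+\ell')=z_w(\ell)\,z_{w+g\ell}(\ell'),\qquad \int\nu_{xy}\,\ell(u)F(\ell)=\int\nu_{xu}\,\nu_{uy}\,F(\ell_1+\ell_2). \tag{2.8}$$

Integrating one walk at a time therefore yields

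$$\int\prod_i\nu_{x_iy_i}\;z_w\Big(\sum_i\ell_i\Big)\le\prod_iG_w(x_i,y_i)\le\prod_iG(x_i-y_i). \tag{2.9}$$

By the *diagrammatic bound* we mean cutting the walks at all inserted local times with (2.8), and then applying (2.9).

Let $\Xi(w)=\log\langle e^{-\frac12\int w|\phi|^2}\rangle$. Its second derivative is the truncated function $\Xi''(x,y)=\frac14\langle|\phi(x)|^2;|\phi(y)|^2\rangle_w$. By the Griffiths–Ginibre inequality and (2.9), it lies in $[0,G(x-y)^2]$. Integrating twice, we find for $w'\ge0$

$$e^{-\int w'\ell}\le\frac{z_{w+w'}(\ell)}{z_w(\ell)}\le e^{-\int w'\ell+g\int w'(G^2*\ell)}. \tag{2.10}$$

Now let $N=2$. Let $\mathbb E$ be the expectation over independent walks from time $0$ to time $t$, each distributed according to $z\,\nu$ with its endpoints integrated over $V_o$. Then

$$S_n(t):=\frac{\langle q^n\Omega,e^{-tH}q^n\Omega\rangle}{n!}=G_0(t)^nF_n(t),\qquad F_n=\mathbb ER_n,\qquad R_n=\frac{z(\sum_i\ell_i)}{\prod_iz(\ell_i)}. \tag{2.11}$$

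The diagrammatic bound gives

$$\mathbb E\,\ell(\tau,\vec x)\le\frac{\varrho(\tau)}{V_o},\qquad \varrho(\tau)=\frac{G_0(\tau)G_0(t-\tau)}{G_0(t)} .$$

By (2.10), $R_n\ge\exp(-\sum_{i<j}I_{ij})$ with $I_{ij}=g\int\ell_i\ell_j$. Jensen's inequality and (2.9) thus imply

$$\exp\Big(-\binom n2\frac g{V_o}\int\varrho^2d\tau\Big)\le F_n(t)\le1. \tag{2.12}$$

As $t\to\infty$, $t^{-1}\int\varrho^2\to Z^2/4M^2$. This gives the upper bound in (i).

For the lower bound, let $P$ be a monomial of charge $n$ in $\Phi,\bar\Phi$. Every pairing in $\langle P\Omega,e^{-tH}P\Omega\rangle$ has at least $n$ lines joining the two times, so this function is $O(e^{-nMt})$. The vectors $P\Omega$ are total in the charge sector, and (i) follows. In particular, $E_1=M$.

## 3 Propagation at the Mass Threshold

From now on we use units in which $M=1$, and assume $V_o\ge1$ and $\varepsilon\le\varepsilon_0$. In this section $N\le2$ and $a$ is arbitrary. We also consider the theories with parameter $r+\delta$, $\delta\ge0$. Their masses satisfy $M_\delta\ge1$, so they inherit both assumptions.

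### 3.1 Flow in the Bare Mass

Let $B=\int G^2$ and $b=2gB$. Eqs. (2.8) and (2.10) give

$$0\le G(x-u)G(u-y)-\int\nu_{xy}\,z\,\ell(u)\le g\int_{u'}G(x-u')\,G(u'-u)^2\,G(u'-y). \tag{3.1}$$

Eq. (2.10) also gives $(1-gB)T\le-\partial_r\log z\le T$. Writing a dot for $-\partial_r$, we obtain the standard pointwise inequality (cfr. [17, 20], and [23] for a recent use of related inequalities)

$$(1-b)\,G*G\le\dot G\le G*G. \tag{3.2}$$

For $\sigma\ge0$ below the mass, define

$$X_{\sigma,k}=\int e^{\sigma\tau}G_k(\tau)\,d\tau=\int\frac{d\rho_k(E)}{E^2-\sigma^2},\qquad X_\sigma=X_{\sigma,0}.$$

We have $\hat G\le\min(1,X_\sigma)$. Combined with the infrared bound, this gives
$$B\le V_o^{-1}\sum_k\big(\hat k^2+\max(1,X_\sigma^{-1})\big)^{-3/2}.$$
Hence $b\le C\lambda\min(\Lambda,a^{-3}X_\sigma^{3/2})$, which is small. By (3.2),

$$1-b\le\partial_rX_\sigma^{-1}\le1. \tag{3.3}$$

We may thus use $X_\sigma^{-1}$ as integration variable, and find

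$$\int_{r+\delta}^\infty b\,X_\sigma\,dr'\le C\varepsilon\big(1+\log_+X_\sigma(r+\delta)\big). \tag{3.4}$$

The initial condition for the flow is $X_{\sigma,k}^{-1}=r'+\hat k^2-\sigma^2+o(1)$ as $r'\to\infty$. Indeed, if $C_{r'}$ is the free propagator, Jensen's inequality for $z$ gives $0\le C_{r'}-G\le C\lambda\,C_{r'}(0)\,C_{r'}*C_{r'}$, and $C_{r'}(0)\to0$.

### 3.2 Weight and Spreading of the One-Particle State

Let $X=X_\sigma$ and $X'=X_{\sigma'}$ with $\sigma<\sigma'$. Integrate (3.2) against the non-negative functions $\cosh\sigma\tau$ and $\cosh\sigma'\tau-\cosh\sigma\tau$. This gives $\dot X=(1-b_1)X^2$ and $\dot X'-\dot X=(1-b_2)(X'^2-X^2)$, with $b_1,b_2\in[0,b]$. Therefore $Y=1/X-1/X'$ obeys

$$\dot Y/Y=(b_1-b_2)\,X\,(1+X/X')\le2bX .$$

At $r+\delta$, Eq. (3.3) gives $(1-b)\delta\le X_1^{-1}\le\delta$, so $M_\delta>1$ for $\delta>0$. Take $\sigma=1$, integrate from $r'=\infty$, and let $\sigma'\uparrow M_\delta$. By (3.4),

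$$M_\delta^2-1\ge(1-b)\,\delta\,e^{-C\varepsilon\log(e/\delta)},\qquad 0<\delta\le1 .$$

On the other hand, (2.10) and Jensen's inequality give $G_0(t)|_{r+\delta}\ge G_0(t)\,e^{-\delta\int\varrho}$. Letting $t\to\infty$ yields $M_\delta\le1+\delta Z/2$, a finite-difference form of an inequality of Glimm and Jaffe [24]. Comparing the two bounds at $\delta=\varepsilon$ proves the first of

$$Z\ge1-C\eta,\qquad\qquad \delta/2\le M_\delta^2-1\le\delta\quad(\delta\ge0). \tag{3.5}$$

The second follows from the first applied at $r+\delta$, since there $Z\le(M_\delta^2-1)X_1\le1$.

The same flow controls the inhomogeneous modes. We show in App. A that, at any $r+\delta$,

$$X_{\sigma,k}\le C\big(\varepsilon+\hat k^{-2}X_\sigma^{-8/9}\big)X_\sigma\qquad(k\ne0,\ X_\sigma\ge\tfrac14), \tag{3.6}$$

and that at $r$

$$G(\tau,\vec x)\le Ce^{-\tau}\big(\Lambda\tau^{-4/3}+V_o^{-1}\big)\qquad(\tau\ge1). \tag{3.7}$$

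The bracket in (3.7) consists of an integrable transient and the contribution of a particle spread over the whole cell.

## 4 Isolating the Homogeneous Sector

In this section and in Secs. 5.1 and 5.2 we take $N=2$, $a\le1$ and $V_o$ large. The symbol $o(1)$ refers to $V_o\to\infty$ at fixed $n$ and bounded $\Lambda$, uniformly in $\lambda$.

### 4.1 Charge Sectors and Winding Loops

Make Euclidean time periodic, with period $\beta\ge\beta_0:=V_o^{4/5}$. Eqs. (2.8)–(2.10) hold for the corresponding $z^\beta$ and $G^\beta$. We lift walks to the infinite cylinder and project their local times back. Loops of winding number $j$ then have the measure $\mu_j=\int_xT^{-1}\nu_{x,x+j\beta}$, where $x\in[0,\beta)\times V_o$. If ${\rm Tr}_n$ is the trace at charge $n$, then

$${\rm Tr}_n\,e^{-\beta H}=\mathbb P(\text{total winding}=n)\;{\rm Tr}\,e^{-\beta H}. \tag{4.1}$$

Here $\mathbb P$ is a point process of loops with factorial moment measures $z^\beta(\sum_i\ell_i)\prod_i\mu_{j_i}$.

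For a free massive field this is Le Jan's isomorphism [21]. The joint transform of the occupation field and of the total winding of the Poisson loop ensemble is a ratio of determinants. The same ratio gives the transform of $|\Phi|^2$ with a phase twist around the time circle. The interaction is a function of $|\Phi|^2$, so it reweights both sides in the same way. The moment formula is then Mecke's identity for Poisson processes.

Define

$$\bar G(y-x)=\sup_w\int\nu_{xy}\,z^\beta_w,\qquad \bar c_j=\sup_w\int\mu_j\,z_w^\beta ,$$

with $x,y$ on the infinite cylinder. In App. B we prove that

$$\bar G(\tau,\vec x)\le G(\tau,\vec x)+V_o^{-1}e^{C\Lambda(1+|\tau|/\beta)-\max(|\tau|,\beta/2)}, \tag{4.2}$$

$${\rm Tr}\,e^{-\beta H}=1+o(1),\qquad \bar c_j\le\frac{\xi^{|j|}}{|j|}\quad(j\neq0),\qquad \xi:=\tfrac54e^{-\beta}. \tag{4.3}$$

The probability of finding exactly $m_j$ loops of each winding $j\ne0$ is at most the corresponding factorial moment divided by $\prod m_j!$. By (2.8) this is at most $\prod\bar c_j^{\,m_j}/m_j!$. The sum over configurations of total winding $n$ is therefore bounded by the coefficient of $u^n$ in $[(1-\xi u)(1-\xi/u)]^{-1}$, namely

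$$\mathbb P(\text{total winding}=n)\le\frac{\xi^n}{1-\xi^2}. \tag{4.4}$$

The configurations containing a negative winding contribute only $O(\xi^{n+2})$.

For $n=1$ and $\beta=\beta_0$ we get ${\rm Tr}_1e^{-\beta_0(H-1)}\le4/3$. The ground state contributes $1$, so ${\rm Tr}_1e^{-\beta(H-1)}\le1+3^{-\beta/\beta_0}$ for all $\beta\ge\beta_0$. A loop of winding one is either the only winding loop or is accompanied by another. The mean number of such loops thus satisfies

$$\int\mu_1z^\beta\le{\rm Tr}_1e^{-\beta H}+\bar c_1\sum_{j\ne0}\bar c_j\le e^{-\beta}\big(1+3^{-\beta/\beta_0}+o(1)\big). \tag{4.5}$$

### 4.2 Spectral Gap at Arbitrary Charge

For large $n$ the factor $(5/4)^n$ in (4.4) is too big. We remove it by comparing a loop of winding $j$ with a loop of winding one on a circle of length $j\beta$. Fix $\gamma\ge1$ with $(1+3^{-\gamma})^n\le5/4$, and let $\beta=\gamma\beta_0$.

Consider loops of positive windings $j_i$ with $\sum j_i=n$. Lift each to its own circle of length $j_i\beta$, and divide that circle into arcs of length $\beta/4$. This splits the local times into pieces $\ell_\alpha$. Call two pieces *neighbours* if they lie on adjacent arcs of the same circle. Order the pieces, and use (2.8) to factorise both $z^\beta(\sum\ell_i)$ and $\prod z^{j_i\beta}(\ell_i)$ over them. We compare the factors in two steps.

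First, remove from the environment of each piece all earlier pieces which are not its neighbours. On the circle of length $\beta$, the upper bound in (2.10) controls the error. On the lifted circles the removed pieces do not overlap $\ell_\alpha$, so by the lower bound in (2.10) their removal can only decrease the weight.

Second, in the remaining environment $w$,

$$\log\frac{z^\beta_w(\ell_\alpha)}{z_w^{j\beta}(\ell_\alpha)}=g\int_0^1ds\int_x\ell_\alpha(x)\,\big(G^{j\beta}_{w+sg\ell_\alpha}-G^\beta_{w+sg\ell_\alpha}\big)(x,x).$$

The walks in $G^{j\beta}$ which stay within time distance $\beta/4$ of $x$ contribute at most the Dirichlet two-point function of that interval. The latter is smaller than $G^\beta$ in the same environment. The other walks contribute at most $C_\Lambda e^{-\beta/4}$, by (B.1) and (4.2).

Altogether, $z^\beta(\sum\ell_i)\le e^\Theta\prod z^{j_i\beta}(\ell_i)$, where

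$$\Theta=g^2\sum_{\text{non-neighbours}}\int\ell_\alpha\,\big((G^\beta)^2*\ell_{\alpha'}\big)+C_\Lambda e^{-\beta/4}\sum_iT_i .$$

Since $e^{-\Theta}\ge1-\Theta$, it follows that

$$z^\beta\Big(\sum\ell_i\Big)\le\prod z^{j_i\beta}(\ell_i)+\Theta\,z^\beta\Big(\sum\ell_i\Big). \tag{4.6}$$

To integrate the last term, cut the loops at the inserted local times. Two non-neighbouring insertions produce two open walks, each with a time displacement $|\tau|\ge\beta/4$. By (4.2) and (3.7), each contributes at most $V_o^{-1}e^{C\Lambda(1+|\tau|/\beta)-|\tau|}$. The uncut loops are bounded by (4.3). The two insertion points give $\beta V_o\int(G^\beta)^2\le C_\Lambda\beta V_o$. As the displacements add up to $n\beta$, the total is at most $C_{n,\Lambda}(\beta/V_o)e^{-n\beta}$. In the same way, the terms containing $T_i$ give at most $C_{n,\Lambda}\beta e^{-\beta/4}e^{-n\beta}$. Both are $o(e^{-n\beta})$.

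The first term in (4.6) factorises. Moreover, $\int\mu_jz^{j\beta}$ equals $1/j$ times the quantity (4.5) for period $j\beta$. Since $\sum\prod_j(j^{m_j}m_j!)^{-1}=1$ over the partitions of $n$, we arrive at

$${\rm Tr}_n\,e^{-\beta H}\le\tfrac43\,e^{-n\beta}.$$

By (i), $\beta(E_n-n)=o(1)$. Hence the sum of $e^{-\beta(E-E_n)}$ over all states of charge $n$ other than $\Omega_n$ is at most $\frac13+o(1)<e^{-1}$. The level $E_n$ is therefore simple and the gap above it exceeds $1/\beta$. This proves (ii).

## 5 Quantum Symmetry Reduction of the Interacting Field

### 5.1 Energy Levels

Let $t\ge1$, and let $d(\tau)$ be the distance from $\tau$ to $[0,t]$. By (3.5), $\varrho=\frac12(1+O(\eta))e^{-2d}$. Eq. (3.1) gives $\int(\varrho/V_o-\mathbb E\ell)\le gB\int\varrho\,d\tau$. Hence

$$\mathbb EI_{12}=g\int(\mathbb E\ell)^2=\kappa\,(t+\tfrac12)\,(1+O(\eta)).$$

For points $u,u'$ at times $\tau,\tau'$, the diagrammatic bound gives

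$$\mathbb E\,\ell(u)\ell(u')\le CV_o^{-1}e^{-d(\tau)-d(\tau')}\,e^{|\tau-\tau'|}\,G(u-u').$$

Let $D(\tau)=e^{2|\tau|}\int_{V_o}G(\tau,\cdot)^2$. Its integral over $|\tau|\le1$ is at most $CB$. For $|\tau|\ge1$, Eq. (3.7) gives $D\le C(\Lambda|\tau|^{-4/3}+V_o^{-1})$. Consequently,

$$\mathbb EI_{12}^2\le\frac{Cg^2}{V_o}\iint e^{-2d(\tau)-2d(\tau')}D(\tau-\tau')\,d\tau\,d\tau'\le C\kappa t\,(\lambda\Lambda+\kappa t). \tag{5.1}$$

With $I'=g^2\int\ell_1(G^2*\ell_2)$, Eq. (2.10) implies $e^{-I_{12}}\le R_2\le e^{-I_{12}}+R_2I'$. The diagrammatic bound gives $\mathbb E(R_2I')\le C\lambda\Lambda\kappa t$. We conclude that

$$F_2(t)=1-\kappa\,(t+\tfrac12)\,(1+O(\eta))+O(\kappa^2t^2). \tag{5.2}$$

We next relate $F_n$ to $F_2$ *without* an error of order $\eta$. Let $\Gamma(w)=\langle\bar q(t)q(0)\rangle_w/G_0(t)\in[0,1]$. By (2.8),

$$F_{n-1}-F_n=\mathbb E\big[R_{n-1}\big(1-\Gamma(g\ell_1+\dots+g\ell_{n-1})\big)\big]. \tag{5.3}$$

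The failure of $1-\Gamma$ to be additive is controlled by $\mathcal K(u,u')=\sup_w|\Gamma''(w)(u,u')|$. We claim that

$$\iint\mathcal K\le Ct^2+C_\Lambda\,t\,V_o^{1/2}. \tag{5.4}$$

Differentiating $z_w(\ell)$ twice in $w$ produces two terms. One is a product of first derivatives of $\log z_w$, each bounded by $\ell+gG^2*\ell$. By the diagrammatic bound it contributes at most $CG_0^{*3}(t)/G_0(t)\le Ct^2$.

The other term is $\Xi''(w+g\ell)-\Xi''(w)$, which we bound in two ways. Its modulus is at most $G(u-u')^2$. Also, $\Xi''(u,u')$ is a combination of integrals over two walks with endpoints in $\{u,u'\}$. Differentiate these once more, and bound the uncut line by $a^{-3}$. This gives

$$|\Xi'''(u,u',y)|\le C_\Lambda\big(f(y-u)+f(y-u')\big),\qquad f=G^2+gG^2*G^2,$$

where $\int e^{|\tau|}f\le C\Lambda$. In any environment the mean local time is at most $\varrho/V_o$. After integration over the walk, the term is thus also bounded by $C_\Lambda V_o^{-1}(e^{-d(\tau)}+e^{-d(\tau')})$. The geometric mean of the two bounds has integral at most $C_\Lambda tV_o^{1/2}$, since $\int G\le1$. This proves (5.4).

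Let $t\ge V_o^{1/2}$. In (5.3) we may now replace $1-\Gamma(\sum g\ell_i)$ by $\sum(1-\Gamma(g\ell_i))$. By the diagrammatic bound, the error is at most $C_ng^2V_o^{-2}\iint\mathcal K\le C_{n,\Lambda}\kappa^2t^2$.

We may also drop $R_{n-1}$ at the same cost. Indeed, given walk $i$, its conditional mean lies in $[1-C_n\kappa(T_i+t),1]$ by (2.9) and (2.10). Furthermore, $1-\Gamma(g\ell_i)\le C\kappa T_i$ and $\mathbb ET_i^2\le Ct^2$. As $\mathbb E\,\Gamma(g\ell_i)=F_2$, summing over $n$ gives

$$F_n(t)=1-\binom n2\big(1-F_2(t)\big)+O_{n,\Lambda}(\kappa^2t^2). \tag{5.5}$$

It remains to read off the energies. Take $\beta$ as in Sec. 4.2, valid for all charges up to $n+2$, and set $t_1=2\beta\log(1/\kappa\beta)$. For large $V_o$,

$$e^{-t_1/\beta}=(\kappa\beta)^2,\qquad \kappa t_1\le\min\big(2\eta,\,C_nV_o^{-1/6}\big).$$

Let $A_n=|\langle\Omega_n,q^n\Omega\rangle|^2/n!$. The gap and $S_n(0)\le2^{-n}$ imply $0\le e^{E_nt}S_n(t)-A_n\le2^{-n}e^{-t/\beta}$. Using (2.12) at $t=t_1$, we get

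$$A_n\ge2^{-n}Z^n(1-C_n\kappa t_1). \tag{5.6}$$

Since $S_1=G_0$, it follows that for $t\ge t_1$

$$\log F_n(t)=\text{const}-(E_n-n)\,t+O_n(\kappa^2\beta^2).$$

Subtract the values at $t_1$ and $2t_1$. Eq. (5.2) then gives $E_2-2=\kappa(1+O(\eta))$, and Eq. (5.5) gives $E_n-n=\binom n2(E_2-2)+O_{n,\Lambda}(\kappa^2t_1)$. This proves (iii).

### 5.2 Dynamics and Quantum Fluctuations

Put $\kappa_R=E_2-2$. By (2.5) and continuity, there is $\bar\lambda=12\kappa_R(1+O(\kappa))$ with $(e_2-2e_1)/e_1=\kappa_R$. Choose $m$ so that $e_1=1$. Then $m=1+O(\kappa)$ and $\lambda_R=\lambda(1+O(\eta))$. Moreover, $e_n=n+\binom n2\kappa_R+O_n(\kappa^2)$. By (iii), $|E_n-e_n|\le C_{n,\Lambda}\kappa V_o^{-1/6}$, which proves (v).

We still have to identify the embedded states with excitations of the averaged field. Let $\psi_n=q^n\Omega/\|q^n\Omega\|$. By (5.6), $S_n(0)=2^{-n}(1+O_n(\eta))$ and $|\langle\Omega_n,\psi_n\rangle|^2\ge1-C_n\eta$. The ground state formula $\langle P\Omega,HP\Omega\rangle=\frac12\langle\int_{V_o}|\delta P/\delta\phi|^2\rangle$ gives

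$$\langle\psi_n,H\psi_n\rangle=\frac{nS_{n-1}(0)}{2S_n(0)}=n+O_n(\eta).$$

As $E_n\ge n$, these facts imply, for a suitable phase,

$$\|(H+1)^{1/2}(\psi_n-\Omega_n)\|\le C_n\sqrt\eta . \tag{5.7}$$

By (2.9), the moments of $\int_0^t|q|^2d\tau$ are bounded by those of the complex harmonic oscillator of unit frequency. Hence $\langle\exp\frac12\int_0^t|q|^2\rangle\le e^t$. The ground state of $H-\frac12|q|^2$ is positive and so overlaps $\Omega$. The Feynman–Kac formula therefore gives $|q|^2\le2(H+1)$. Combining this with (5.7) and with $\sqrt2\,q\psi_n=\sqrt{n+1}\,(1+O_n(\eta))\psi_{n+1}$ proves (iv). The proof of the theorem is complete.

Two consequences are worth recording.

- By (iv) and (2.5), the means of $q$ and $|q|^2$ in $\psi$ and in $J\psi$ agree up to $C_n\sqrt\eta$. The scaling $\Delta\phi\propto V_o^{-1/2}$ found in [1] thus survives the interaction.
- By density, (2.7) extends to convergence for *every* fixed coefficient sequence $\psi=\sum_{n\geq0}c_n|n\rangle$, uniformly for bounded $\kappa|t|$. The limiting phases $e^{-it(nM+\kappa_Rn(n-1)/2)}$ are those of a Kerr oscillator. At $t=\pi/\kappa_R$ they turn a coherent state into a superposition of two opposite coherent states [25]. This non-classical prediction of the reduced model is therefore realised in the field theory.

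### 5.3 Excursus: Real Field

For $N=1$ there is no conserved charge, and we obtain less. Let $V_o\ge1$ and $\varepsilon\le\varepsilon_0$. Put $q=V_o^{-1/2}\int_{V_o}\phi$ and $\kappa'=\lambda/(8V_o)$. Let $\psi_0,\psi_1,\psi_2$ be the orthonormal vectors proportional to $\Omega$, $q\Omega$ and $(q^2-\langle q^2\rangle)\Omega$. The real reduced model with coupling $\lambda$ and unit gap has levels $n+\binom n2\kappa'+O_n(\kappa'^2)$. We claim that

$$\big\|\big(e^{-itH}-e^{-it(n+\binom n2\kappa')}\big)\psi_n\big\|\le C\varepsilon^{1/9}(1+\kappa'|t|),\qquad n=0,1,2. \tag{5.8}$$

For $n\le1$ this follows from (3.5). For $n=2$ we use the skeleton inequalities of [17]. Let $U_4$ be the connected four-point function and $\mathcal T=\int_u\prod_iG(x_i-u)$. They state that $-\lambda\mathcal T\le U_4\le0$ and

$$U_4\le-\lambda\mathcal T+\frac{\lambda^2}2\Big[\iint G(x_1-u)G(x_2-u)G(u-u')^2G(u'-x_3)G(u'-x_4)+2\text{ perms.}\Big].$$

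Apply them to $\frac12\langle q(0)^2;q(t)^2\rangle=G_0(t)^2+\frac12U_4$ for $0\le s:=\kappa't\le1$. Relative to $e^{-2t}/4$, the terms are as follows.

- The Gaussian and first-order terms give $1-s+O(\eta)$.
- The two crossed second-order terms give $O(\lambda\Lambda)$.
- The remaining term is $\frac{\lambda^2}{4V_o^2}\sum_kG_0^2*G_k^2*G_0^2$. Its $k=0$ part gives at most $s^2/2+O(\kappa')$.
- For $k\ne0$ and $\tau\ge1$, Eq. (3.6) with $\sigma=1-1/\tau$ gives $e^\tau G_k(\tau)\le CX_{\sigma,k}/\tau\le C(\varepsilon+L^2\tau^{-8/9})$. By (3.7), these modes contribute at most $C[\Lambda\tau^{-4/3}+V_o^{-1}(\varepsilon+L^2\tau^{-8/9})]$ to $D(\tau)$. Integrating as in (5.1) gives $O(\varepsilon^{8/9})$.

Let $\chi=(H-2)/\kappa'$. It is non-negative on the spectral support of $\psi_2$, because $U_4\le0$. The function $\mathcal L(s)=\langle\psi_2,e^{-s\chi}\psi_2\rangle$ thus satisfies, with $s_0=\varepsilon^{2/9}$,

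$$1-s-Cs_0^4\le\mathcal L(s)\le1-s+\tfrac12s^2+Cs_0^4 .$$

Jensen's inequality gives $\mathcal L(s_0)\ge\mathcal L(s_0^2)^{1/s_0}\ge e^{-s_0}-Cs_0^3$. Also $\mathcal L(2s_0)\le e^{-2s_0}+Cs_0^3$. Hence $\langle(e^{-s_0\chi}-e^{-s_0})^2\rangle\le Cs_0^3$, and so $\langle\min(|\chi-1|,1)^2\rangle\le Cs_0$. This implies (5.8).

## 6 Subcells of a Larger Space

So far the averaging region was the whole periodic cell. The quantum construction of [1] instead averages over a finite part of a non-compact slice. We now show that this choice does not reach the interaction time.

Let $N\le2$, and let $V\subset V_o$ be a cube of volume $V\ge1$. Put $q_V=V^{-1/2}\int_V\phi^1$. Then $\|q_V\Omega\|^2=\sum_kp_kG_k(0)$, with probabilities $p_k=|\int_Ve^{ik\cdot\vec x}|^2/(VV_o)$. The modes with $\hat k^2\le\frac14$ have total probability at least $c$. For them $G_k(0)\ge\frac12X_{0,k}\ge c$, by (A.2). Hence $\|q_V\Omega\|\ge c$. For the normalised vector $\psi_V$, Eq. (3.7) gives

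$$\langle\psi_V,e^{-t(H-1)}\psi_V\rangle\le C\big(\Lambda Vt^{-4/3}+V/V_o\big),\qquad t\ge1 .$$

Suppose that $\psi_V$ follows the reduced evolution with the physical mass, in the sense that $\|(e^{-it'H}-e^{-it'})\psi_V\|\le\frac12$ for $0\le t'\le t$. Averaging the square over $t'$ shows that at least $3/4$ of its spectral weight lies in $[1,1+2/t]$. Therefore

$$V/V_o\ge c\qquad\text{or}\qquad t\le C(\Lambda V)^{3/4}. \tag{6.1}$$

The interaction time of the reduced model on $V$ is of order $V/\lambda$, which is much larger than $(\Lambda V)^{3/4}$. To sum up, the averaged one-particle state can last that long only if the averaging region fills a finite fraction of space.

## 7 Summary and Discussion

We have found an infinite-dimensional sector of an interacting field theory in $3+1$ dimensions on which the quantised minisuperspace dynamics becomes exact for large cells. This extends the free-field embedding of [1] to an interacting theory, and replaces the condition $mL\gg1$ by the time-dependent bound (2.7).

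The result also bears on the running of the couplings raised in [1]. To make the reduced dynamics independent of $V_o$, one would need $\lambda_R\propto V_o$ at fixed $m$. Part (i) shows that the complex field theory does not do this at any fixed bare coupling and physical mass. At weak coupling, $\lambda_R$ stays within a relative distance $C\eta$ of $\lambda$ for all large cells. The $V_o$-dependence of the reduced dynamics is thus a real effect when $V_o$ is the volume of space. For a small averaging region in a larger space, (6.1) shows that the averaged state disperses first.

The result has clear limits. It concerns scalar fields on a flat background and proves nothing about gravity. The lattice cutoff is not removed, although it may be as large as $Me^{c/\sqrt\lambda}$. Only the lowest state of each charge is embedded. For the real field we control three levels, with an error that vanishes with the coupling rather than with $1/V_o$. We have not shown that $\lambda_R$ converges as $V_o\to\infty$. Finally, the exponent in (iii) is presumably not optimal, since the expansions of [9, 11] suggest that the first non-additive term has relative size $v^{-2/3}$.

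### 7.1 Future Directions

**States without a protecting charge:** Higher levels of the real field, and particle–antiparticle states of the complex one, lie among states of fewer and faster particles. Euclidean decay rates do not isolate them, so a real-time argument seems necessary.

**Cosmology:** A massless clock field also has a conserved extensive charge, namely its total momentum. It would be interesting to know whether this can select a homogeneous sector in models of coupled cosmological cells. The main obstacle is the absence of the positivity properties used here.

## A Momentum Dependence of the Two-Point Function

Fix $k\ne0$, and write $X=X_\sigma$ and $\theta=X_{\sigma,k}/X\in(0,1)$. Integrating (3.2) against $\cosh(\sigma\tau)(1-\cos k\cdot\vec x)\ge0$ shows that $-\partial_r[(1-\theta)X]$ lies between $(1-b)(1-\theta^2)X^2$ and $(1-\theta^2)X^2$. With (3.3), this gives

$$(\theta-2b)X\le-\partial_r\log(1-\theta)\le(\theta+b)X. \tag{A.1}$$

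The upper bound implies $-\partial_r\log[(1-\theta)/X]\le2bX$. For $\sigma=0$, Eq. (3.4) then yields

$$X_{0,k}\ge X_0\big(1-e^{C\varepsilon}\hat k^2\big). \tag{A.2}$$

To prove (3.6), suppose that $\theta\ge C_1\varepsilon$ at the given parameter, with $C_1$ a large constant. By (A.1), $\theta$ increases with $r'$ whenever $\theta>2b$, so the supposition holds at all larger $r'$. The function $Y=(1-\theta)/(\theta X)$ tends to $\hat k^2$ at infinity, and (A.1) gives $\dot Y/Y\ge-2bX/\theta$. By (3.4), for $C_1$ large enough,

$$\frac1{\theta X}\ge Y\ge\hat k^2\,\big(e\max(1,X)\big)^{-1/9}.$$

This proves (3.6).

To prove (3.7), fix $0\le\sigma<1$ and let

$$U=\int|\tau|e^{\sigma\tau}G(\tau,\vec0)\,d\tau=\frac1{V_o}\sum_kU_k,\qquad U_k=\int d\rho_k\,\frac{E^2+\sigma^2}{E(E^2-\sigma^2)^2}.$$

Eq. (3.2) and the triangle inequality for $|\tau|$ give

$$\dot U\le\frac2{V_o}\sum_kU_kX_{\sigma,k}. \tag{A.3}$$

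For $\delta\ge2$ we have $M_\delta^2\ge2$. The infrared bound then gives $X_{\sigma,k}\le C/(\hat k^2+M_\delta^2)$, and $U_k\le CX_{\sigma,k}/M_\delta$. Thus $\dot U\le CM_\delta^{-2}\min(1,(aM_\delta)^{-3})$. Integrating from infinity with (3.5) gives $U\le C\Lambda$ at $\delta=2$.

For $0\le\delta\le2$ we have $X\ge\frac14$ and $U_k\le U_0\le CX^2$, by (3.3) and (3.5). By (3.6), at most $C(1+V_oX^{-4/3})$ momenta have $X_{\sigma,k}>X/4$. Split the sum in (A.3) accordingly and divide by $\dot X\ge\frac56X^2$. This gives

$$\frac{dU}{dX}\le\frac{3U}{5X}+C\Big(X^{-1/3}+\frac X{V_o}\Big),\qquad\text{hence}\qquad U\le C\Big(\Lambda X^{2/3}+\frac{X^2}{V_o}\Big).$$

Finally, take $\delta=0$ and $\sigma=1-1/\tau$, so that $X\le\tau$. The function $e^\tau G(\tau,\vec0)$ is decreasing, so $U\ge c\tau^2e^\tau G(\tau,\vec0)$. Together with (2.3), this proves (3.7).

## B Bounds on Winding Loops

### B.1 A Rough Bound

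The argument is of Simon–Lieb type [26]. We work at any $r+\delta\ge r$ and write $M'=M_\delta$.

By (2.10), adding a potential away from a walk can only increase its weight. Walks confined to an open time interval of length at most $\beta$ therefore contribute at most the Dirichlet two-point function of that interval. In any environment this is at most $G$.

Now stop a walk when its time displacement first reaches $\pm s$, with $s\in\{\beta/4,\beta/2\}$. Cut it at its last visit to $\pm(s-\tau_0)$, where $\tau_0=\min(a^2,1/M')$. The first part is confined. The second part is a Brownian excursion to height $\tau_0$, whose weight is at most $e^{-rT}\le e^{T/\tau_0^2}$ by (2.3). The excursion measure integrates this bound to $1/(\tau_0\sin1)$.

The exit distribution on either side is thus dominated, in any environment, by a kernel $\mathcal E_s$. It is the spatial convolution of $2\tau_0^{-1}G(s-\tau_0,\cdot)$ with a probability distribution. By (2.2) and (3.7), for large $V_o$,

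$$\|\mathcal E_s\|_1\le e^{C\Lambda-M's},\qquad \|\mathcal E_s\|_\infty\le M'^2V_o^{-1}e^{C\Lambda-M's}. \tag{B.1}$$

Cut an arbitrary walk at its successive exits, with $s=\beta/2$. Use the supremum bound for one exit and the $L^1$ bounds for all other parts. Walks with $p\ge1$ exits then contribute at most $M'^2V_o^{-1}e^{C\Lambda p}e^{-M'\max(|\tau|,ps)}$ to $\bar G$. Summing over $p$ gives

$$\bar G(\tau,\vec x)\le G(\tau,\vec x)+M'^2V_o^{-1}e^{C\Lambda(1+|\tau|/\beta)-M'\max(|\tau|,\beta/2)}, \tag{B.2}$$

which contains (4.2). It also gives

$$-\partial_r\log{\rm Tr}\,e^{-\beta H}=\beta V_o\,(G^\beta-G)(0,\vec0)\le\beta M'^2e^{C\Lambda-M'\beta/2}.$$

The trace tends to $1$ as $\delta\to\infty$. Integrating with (3.5) proves the first claim in (4.3).

### B.2 The Sharp Bound

By symmetry we take $j\ge1$. Let $A=C_2\Lambda$ with $C_2$ a large constant, and let $\delta=A/\beta$. Insert $1=e^{-\delta T}\sum_p(\delta T)^p/p!$ in $\int\mu_jz_w^\beta$.

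For $p\ge1$, cut the loop into $p$ walks. For $p=0$, write $e^{-\delta T}/T=\int_\delta^\infty e^{-sT}ds$. Since $e^{-sT}z_w^\beta\le z^\beta_{w+s}$ by (2.10), we obtain

$$\bar c_j\le\beta V_o\int_\delta^\infty\bar G_{r+s}(j\beta,\vec0)\,ds+\beta V_o\sum_{p\ge1}\frac{\delta^p}p\,\bar G_{r+\delta}^{\,*p}(j\beta,\vec0). \tag{B.3}$$

By (B.2), (3.7) and (3.5), the first term is at most $e^{-cAj}e^{-j\beta}$.

In the second term all quantities refer to $r+\delta$, where $M'\ge1+\delta/5$. Put $\bar\sigma=1+\delta/10$. For large $C_2$, Eq. (B.2) gives

$$\bar G\le K:=G+\frac\zeta{V_o}\,\frac{e^{-\bar\sigma|\tau|}}{2\bar\sigma},\qquad \zeta=e^{-cA}.$$

We have $V_oK^{*p}(\tau,\vec0)=\sum_kK_k^{*p}(\tau)$, and $K_k=G_k$ for $k\ne0$. We treat the two kinds of modes separately.

*Inhomogeneous modes.* We have $1/\delta\le X_{\bar\sigma}\le5/\delta$ and $L^2\delta^{8/9}=o(1)$. Hence (3.6) gives $\delta X_{\bar\sigma,k}\le\frac12$ for $k\neq0$. In $G_k^{*p}(j\beta)$, one of the $p$ time steps is at least $\beta/p$. Since $e^{\bar\sigma\tau}G_k(\tau)$ decreases for $\tau>0$,

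$$e^{\bar\sigma j\beta}\,G_k^{*p}(j\beta)\le p\,X_{\bar\sigma,k}^{\,p-1}\,e^{\bar\sigma\beta/p}\,G_k(\beta/p).$$

By (2.3) and (3.7), $\sum_ke^{\bar\sigma\beta/p}G_k(\beta/p)\le Ca^{-3}p^{4/3}$. These modes therefore contribute at most $CAa^{-3}e^{-\bar\sigma j\beta}\le e^{-cAj}e^{-j\beta}$ to (B.3).

*Homogeneous mode.* Let $b_0$ be the value of $b$ at $r$, and put $\sigma_*=1-(b_0+10\zeta)\delta$. By (3.3), $X_{\sigma_*}^{-1}\ge1-\sigma_*^2+(1-b_0)\delta\ge(1+10\zeta)\delta$. Therefore

$$\delta\int e^{\sigma_*\tau}K_0(\tau)\,d\tau\le\frac1{1+10\zeta}+5\zeta<1 .$$

The kernel $K_0$ has a representation (2.2) with a positive measure $\tilde\rho$. The function $\mathcal F(u)=1-\delta\int d\tilde\rho/(E^2+u)$ maps the upper half-plane to itself, tends to $1$ at infinity, and is positive for $u>-\sigma_*^2$. Its exponential Herglotz representation [27] is thus

$$-\log\mathcal F(u)=\int_{\sigma_*}^\infty\frac{2E\,\varphi(E)\,dE}{E^2+u},\qquad0\le\varphi\le1 .$$

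Setting $u=p_0^2$ and inverting the Fourier transform gives

$$\beta\sum_{p\ge1}\frac{\delta^p}pK_0^{*p}(j\beta)=\beta\int_{\sigma_*}^\infty\varphi(E)\,e^{-Ej\beta}\,dE\le\frac{e^{-\sigma_*j\beta}}j .$$

Adding the three contributions, we find

$$\bar c_j\le e^{-j\beta}\Big(\frac1j\,e^{j(b_0+10\zeta)A}+2e^{-cAj}\Big).$$

Here $b_0A\le CC_2\varepsilon$ and $\zeta A=Ae^{-cA}$. Choosing first $C_2$ large and then $\varepsilon_0$ small proves the second claim in (4.3).
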